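\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title[Invariant means by counting]{Invariant means and Tarski matrices by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kudryavtseva, Lawson, Lenz and Resende proved that a Boolean inverse monoid has an invariant mean precisely when it has no Tarski matrix.
We give a short direct proof that uses neither the type monoid nor any theorem on extending states or functionals.
If some finite list of elements covers every point more often by its domains than by its ranges, then a Tarski matrix can be written down explicitly.
If no list does, then an invariant mean is obtained by averaging over greedily chosen points.
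\end{abstract}

\maketitle

\section{Introduction}

The point of this paper is that the existence of an invariant mean on a Boolean inverse monoid can be decided by counting.
The result in question is the main theorem of Kudryavtseva, Lawson, Lenz and Resende \cite[Theorem~3.13]{KLLR}:
there is such a mean if, and only if, there is no Tarski matrix.
It extends the classical Tarski alternative \cite{Tarski,HS} to a setting in which one cannot cut along arbitrary subsets.

The proof in \cite{KLLR} has two stages.
First, the monoid is embedded in a Boolean inverse semigroup of infinite matrices, from which a commutative monoid, the type monoid, is constructed.
Second, Tarski's theorem on states of commutative monoids \cite[Theorem~9.1]{Wagon} is applied to it.
Later work offers other ways through each stage.
The type monoid has other constructions \cite{Wehrung,Kudryavtseva}, and there are versions for ample groupoids \cite{BL,RS}.
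Tarski's theorem can be derived from the extension theorem of Goodearl and Handelman \cite{GH}; see \cite[Section~2]{KMP} and \cite[Section~2.3]{Melleray}.
But all the proofs known to us keep both stages.
We shall need neither.
In their place are two elementary lemmas, proved in full, and the only outside results that they use are Stone's representation of a Boolean algebra by sets and the compactness of a product of intervals.

The ideas in these lemmas have precedents.
The closest is the work of Rainone and Sims, who express paradoxicality by comparing how often points are covered by domains and by ranges \cite[Definition~3.3]{RS}, and who relate it to a coboundary condition for minimal groupoids \cite[Theorem~6.5]{RS}.
Our counting condition is of that kind, and is also an analogue of Dixmier's criterion for amenability \cite{Dixmier}.
Lemma~\ref{lem:matrix} adapts two devices from the theory of clopen type semigroups, namely adding constants to integer-valued functions and slicing such functions into levels; see \cite[Section~2.2]{Melleray}.
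The estimate in Lemma~\ref{lem:mean} is the one in Novikoff's proof of the perceptron convergence theorem \cite{Novikoff}, whose connection with linear theorems of the alternative is well known \cite{RP}.
Our contribution is to observe that these devices by themselves prove the whole theorem.

We now give the definitions, which are those of \cite{KLLR}; for inverse semigroups in general, see \cite{Lawson}.
Let $S$ be an inverse monoid with zero, and let $E(S)$ be its set of idempotents.
The {\em domain} and {\em range} of $a \in S$ are $\dd(a) = a^{-1}a$ and $\rr(a) = aa^{-1}$.
We order $S$ by putting $a \leq b$ when $a = be$ for some $e \in E(S)$.
Elements $a$ and $b$ are {\em compatible} if $a^{-1}b$ and $ab^{-1}$ are idempotents, and {\em orthogonal} if both products are zero.
We call $S$ a {\em Boolean monoid} if compatible pairs have joins, multiplication distributes over these joins, and $E(S)$ is a Boolean algebra.
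We write $\bar{e}$ for the complement of an idempotent $e$.
Finitely many idempotents {\em partition} $e$ if they are pairwise orthogonal and have join $e$; some of them may be zero.

An {\em invariant mean} on a Boolean monoid $S$ is a function $\mu \colon E(S) \rightarrow [0,\infty)$ with $\mu(1) = 1$ such that
\begin{description}
\item[{\rm (IM1)}] $\mu(\dd(s)) = \mu(\rr(s))$ for all $s \in S$;
\item[{\rm (IM2)}] $\mu(e \vee f) = \mu(e) + \mu(f)$ for all orthogonal $e,f \in E(S)$.
\end{description}
Observe that $\mu(e) = 1 - \mu(\bar{e}) \leq 1$.

A finite matrix $A = (a_{ij})$ over $S$ is a {\em rook matrix} if $a_{ij}^{-1}a_{il} = 0$ whenever $j \neq l$, and $a_{ij}a_{kj}^{-1} = 0$ whenever $i \neq k$.
Such matrices are multiplied using joins in place of sums, and $A^{\ast}$ is obtained by transposing $A$ and inverting its entries.
For $m \geq 1$, a {\em Tarski matrix of degree $m$} is an $m \times (m+1)$ rook matrix $A$ such that $A^{\ast}A$ is the identity matrix.

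The theorem of \cite{KLLR} is proved as Theorem~\ref{thm:main}, for arbitrary Boolean monoids.
The classical alternative is then recovered as Theorem~\ref{thm:classical}.

\section{Preliminary results and an example}

Throughout, $S$ is a Boolean monoid.
If $0 = 1$, then there is no invariant mean, because (IM2) forces $\mu(0) = 0$, and $(0 \;\; 0)$ is a Tarski matrix.
This disposes of the trivial monoid, and we assume from now on that $0 \neq 1$.

\subsection{Basics}

We need three routine facts about domains and ranges.

\begin{lemma}\label{lem:basics} Let $a,b,t \in S$.
\begin{enumerate}
\item $a^{-1}b = 0$ if, and only if, $\rr(a)\rr(b) = 0$. Likewise, $ab^{-1} = 0$ if, and only if, $\dd(a)\dd(b) = 0$.
\item If $a$ and $b$ are orthogonal, then $\dd(a \vee b) = \dd(a) \vee \dd(b)$ and $\rr(a \vee b) = \rr(a) \vee \rr(b)$.
\item If $e_{1}, \ldots, e_{m}$ partition $\rr(t)$, then $\rr(e_{i}t) = e_{i}$, and $\dd(e_{1}t), \ldots, \dd(e_{m}t)$ partition $\dd(t)$.
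\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\rr(a)\rr(b) = a(a^{-1}b)b^{-1}$ and $a^{-1}b = a^{-1}\rr(a)\rr(b)b$.
For the second claim, replace $a$ and $b$ by their inverses.

(2) Inversion is an order automorphism, so $(a \vee b)^{-1} = a^{-1} \vee b^{-1}$.
Multiply this by $a \vee b$ on either side; the cross terms vanish.

(3) We have $\rr(e_{i}t) = e_{i}\rr(t) = e_{i}$ and $\dd(e_{i}t) = t^{-1}e_{i}t$.
The map $e \mapsto t^{-1}et$ on $E(S)$ preserves zero, products and joins, and takes $\rr(t)$ to $\dd(t)$.
\end{proof}

If $A$ is a rook matrix, then $A^{\ast}A$ is diagonal, with $j$th diagonal entry $\bigvee_{i} \dd(a_{ij})$.
So by part (1), an $m \times (m+1)$ matrix is a Tarski matrix exactly when it has the following two properties.
\begin{description}
\item[{\rm (T1)}] In each row, the ranges of the entries are pairwise orthogonal.
\item[{\rm (T2)}] In each column, the domains of the entries partition $1$.
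\end{description}

\subsection{Compressing lists}

Stone's theorem \cite{Stone} says that every Boolean algebra is isomorphic to an algebra of sets.
We may therefore regard the idempotents of $S$ as subsets of a non-empty set $X$, with product, join and complement given by intersection, union and complement in $X$.
We call the elements of $X$ {\em points}.
No action of $S$ on $X$ will be needed.

Write $\chi_{e}$ for the characteristic function of $e$, and for $s \in S$ put
$$\partial s = \chi_{\dd(s)} - \chi_{\rr(s)} \colon X \rightarrow \{-1,0,1\}.$$
Note that $\partial(s^{-1}) = -\partial s$.
A list $s_{1}, \ldots, s_{n}$ of elements of $S$, with repetitions allowed, is {\em compressing} if
$$\partial s_{1}(x) + \cdots + \partial s_{n}(x) \geq 1 \quad \mbox{for all } x \in X.$$
That is, every point lies in more of the domains than of the ranges.
Such a list has length at least two: a single element would have domain $1$ and range $0$, whereas $\rr(s) = 0$ forces $s = 0$.

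\begin{example}\label{ex:free}{\em
Let $X$ be the free group on $g_{1}$ and $g_{2}$, and let $S$ consist of all partial bijections of $X$ made up of finitely many restrictions of left translations.
Write $W(g)$ for the set of reduced words beginning with the letter $g$.
Left multiplication by $g_{j}$ restricts to a bijection $s_{j}$ from $X \setminus W(g_{j}^{-1})$ to $W(g_{j})$.
The four sets $W(g_{j}^{\pm 1})$ are disjoint, so the list $s_{1},s_{2}$ is compressing.
Extending each $s_{j}$ by the identity on $W(g_{j}^{-1})$ gives the two entries of a Tarski matrix of degree one.}
\end{example}

\section{The existence of invariant means}

We show that $S$ has a Tarski matrix if it has a compressing list, and an invariant mean if it does not.
The first construction follows Example~\ref{ex:free}: each element is extended by the identity outside its domain.
The ranges may now overlap, and so we sort the overlaps into different rows.

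\begin{lemma}\label{lem:matrix}
If $S$ has a compressing list of length $n$, then there is a Tarski matrix of degree $n-1$ over $S$.
\end{lemma}
\begin{proof}
Let the list be $s_{1}, \ldots, s_{n}$.
Put $t_{j} = s_{j}$ and $t_{n+j} = \overline{\dd(s_{j})}$ for $1 \leq j \leq n$.
Then $\dd(t_{j})$ and $\dd(t_{n+j})$ partition $1$, and
$$\sum_{k=1}^{2n} \chi_{\rr(t_{k})} = n - \sum_{j=1}^{n} \partial s_{j} \leq n-1.$$
Thus each point lies in $\rr(t_{k})$ for at most $n-1$ indices $k$.

For $1 \leq i \leq n-1$ and $1 \leq k \leq 2n$, let $e_{i,k}$ be the set of points $x$ for which $k$ is the $i$th smallest index with $x \in \rr(t_{k})$.
This is a Boolean combination of $\rr(t_{1}), \ldots, \rr(t_{k})$ and so belongs to $E(S)$.
By construction,
\begin{itemize}
\item[(a)] for fixed $i$, the idempotents $e_{i,k}$ are pairwise orthogonal;
\item[(b)] for fixed $k$, the idempotents $e_{i,k}$ partition $\rr(t_{k})$.
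\end{itemize}
Define
$$a_{ij} = e_{i,j}\,t_{j} \;\vee\; e_{i,n+j}\,t_{n+j} \qquad (1 \leq i \leq n-1, \;\; 1 \leq j \leq n).$$
We verify, using Lemma~\ref{lem:basics}, that this is a Tarski matrix.
The two terms have orthogonal domains, because $t_{j}$ and $t_{n+j}$ do, and their ranges $e_{i,j}$ and $e_{i,n+j}$ are orthogonal by (a).
So the join exists, and $\rr(a_{ij}) = e_{i,j} \vee e_{i,n+j}$.
Now (a) gives (T1).
By (b), as $i$ varies the domains of the first terms partition $\dd(t_{j})$ and those of the second terms partition $\dd(t_{n+j})$.
This gives (T2).
\end{proof}

For the second construction, we choose points one at a time, so that each new point does not reinforce the imbalance left by its predecessors.

\begin{lemma}\label{lem:mean}
If $S$ has no compressing list, then $S$ has an invariant mean.
\end{lemma}
\begin{proof}
For a finite set $F \subseteq S$ and $\varepsilon > 0$, let $K(F,\varepsilon)$ be the set of functions $\mu \colon E(S) \rightarrow [0,1]$ that satisfy $\mu(1) = 1$, (IM2) and
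$$|\mu(\dd(s)) - \mu(\rr(s))| \leq \varepsilon \quad \mbox{for all } s \in F.$$
These are closed subsets of the compact space $[0,1]^{E(S)}$, the intersection of any two contains a third, and a function lying in all of them is an invariant mean.
It is therefore enough to show that each $K(F,\varepsilon)$ is non-empty.

For $x \in X$, let $v(x) \in \mathbb{Z}^{F}$ be the vector whose coordinate at $s$ is $\partial s(x)$.
Its Euclidean norm satisfies $\|v(x)\|^{2} \leq |F|$.
Given $w \in \mathbb{Z}^{F}$, form the list with $w(s)$ copies of $s$ when $w(s) > 0$, and $-w(s)$ copies of $s^{-1}$ when $w(s) < 0$.
The sum of $\partial$ over this list is the function $x \mapsto w \cdot v(x)$.
The list is not compressing, so there is a point $x$ with $w \cdot v(x) \leq 0$.

Starting from $w_{0} = 0$, we may therefore choose in turn points $x_{k}$ with $w_{k-1} \cdot v(x_{k}) \leq 0$, and put $w_{k} = w_{k-1} + v(x_{k})$.
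Then
$$\|w_{k}\|^{2} = \|w_{k-1}\|^{2} + 2\,w_{k-1} \cdot v(x_{k}) + \|v(x_{k})\|^{2} \leq \|w_{k-1}\|^{2} + |F|,$$
and so $\|w_{k}\|^{2} \leq k|F|$.
Define $\mu_{k}(e) = \frac{1}{k}\sum_{i=1}^{k} \chi_{e}(x_{i})$.
This function satisfies $\mu_{k}(1) = 1$ and (IM2), and for $s \in F$ we have
$$|\mu_{k}(\dd(s)) - \mu_{k}(\rr(s))| = \frac{|w_{k}(s)|}{k} \leq \sqrt{\frac{|F|}{k}}.$$
Hence $\mu_{k} \in K(F,\varepsilon)$ for large $k$.
\end{proof}

The main theorem of \cite{KLLR} now follows.

\begin{theorem}[The Tarski alternatives]\label{thm:main}
A Boolean monoid $S$ has an invariant mean if, and only if, there is no Tarski matrix of any degree over $S$.
\end{theorem}
\begin{proof}
If there is no Tarski matrix, then there is no compressing list by Lemma~\ref{lem:matrix}, and so there is an invariant mean by Lemma~\ref{lem:mean}.
Conversely, suppose that there were both an invariant mean $\mu$ and a Tarski matrix $(a_{ij})$ of degree $m$.
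Summing by columns using (T2), and then by rows using (T1), would give
$$m+1 = \sum_{j=1}^{m+1}\sum_{i=1}^{m} \mu(\dd(a_{ij})) = \sum_{i=1}^{m}\sum_{j=1}^{m+1} \mu(\rr(a_{ij})) \leq m,$$
which is absurd.
\end{proof}

\begin{remark}{\em
The proof is quantitative.
The list formed from $w_{k}$ has length $\sum_{s \in F}|w_{k}(s)| \leq \sqrt{|F|}\,\|w_{k}\| \leq |F|\sqrt{k}$, and the choice of points can only be blocked if one of these lists is compressing.
So, for any Boolean monoid, any finite $F \subseteq S$ and any $k \geq 1$, either there is a Tarski matrix of degree less than $|F|\sqrt{k}$, or there is an average over $k$ points that satisfies (IM1) on $F$ to within $\sqrt{|F|/k}$.}
\end{remark}

We finish by recovering the classical alternative, in the form given in \cite[Theorem~3.19]{KLLR}.
There it is deduced by means of Kuratowski's theorem and cancellation in the type monoid.
We use instead the standard matching argument, for which see \cite{CGH}.
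It relies on M.~Hall's theorem \cite{Hall}: an indexed family of finite sets has a system of distinct representatives provided that, for every finite $p$, any $p$ of its members together contain at least $p$ elements.

\begin{theorem}[The Tarski alternative]\label{thm:classical}
Let $S$ be a Boolean monoid that is an inverse submonoid of the monoid of all partial bijections of a set $Y$ and contains every partial identity.
Then exactly one of the following holds.
\begin{enumerate}
\item $S$ has an invariant mean.
\item There are $a,c \in S$ with $\dd(a) = \dd(c) = 1$ whose ranges partition $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (2) holds, then $(a \;\; c)$ is a Tarski matrix and so (1) fails.
Suppose that (1) fails.
Call a function $Y \rightarrow Y$ {\em admissible} if $Y$ can be split into finitely many subsets on each of which it agrees with an element of $S$.
Composites of admissible functions are admissible.
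Admissible injections belong to $S$, since orthogonal joins in $S$ are unions by part (2) of Lemma~\ref{lem:basics}.

By Theorem~\ref{thm:main}, there is a Tarski matrix of some degree $m$.
By (T2), the union of its $j$th column is an admissible function $f_{j}$.
By (T1), for each $y \in Y$ there are at most $m$ pairs $(j,z)$ with $f_{j}(z) = y$.
Choose $k$ with $N = (m+1)^{k} \geq 2m^{k}$, and list the composites $f_{j_{1}} \cdots f_{j_{k}}$, with multiplicity, as $g_{1}, \ldots, g_{N}$.
For each $y$ there are at most $m^{k}$ pairs $(l,z)$ with $g_{l}(z) = y$.
Hence, for finite $Z \subseteq Y$,
$$|g_{1}(Z) \cup \cdots \cup g_{N}(Z)| \geq N|Z|/m^{k} \geq 2|Z|.$$
Apply Hall's theorem to the sets $\{g_{1}(y), \ldots, g_{N}(y)\}$, for $y \in Y$, each taken twice.
The two representatives $a(y)$ and $b(y)$ define admissible injections $a$ and $b$ with disjoint images.

It remains to absorb the set $R = Y \setminus (a(Y) \cup b(Y))$, which we do by the Schr\"oder--Bernstein construction.
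Put $U = \bigcup_{l \geq 0} b^{l}(R)$, so that $U$ is the disjoint union of $R$ and $b(U)$.
Let $c$ be the identity on $U$ and agree with $b$ elsewhere.
Then $c$ is an admissible injection with image $R \cup b(Y) = Y \setminus a(Y)$, and so (2) holds.
\end{proof}

\end{document}
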